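\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\UN}{U_N}
\newcommand{\TN}{T_N}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\supnorm}[1]{\left\| #1 \right\|_{\infty}}

\begin{document}

\title[Suprema for desymmetrized quantum maps]
{A short proof of the supremum bound for eigenfunctions of
desymmetrized quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kurlberg and Rudnick's bound for the supremum
of Hecke eigenfunctions of the quantized cat map, for an arbitrary
value $N$ of the inverse Planck constant. The proof uses Egorov's
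identity, the Cauchy--Schwarz inequality and linear congruences. It
replaces their exponent $3/8$ by $1/4$, which is best possible.

Egorov's identity also produces the eigenfunctions at split primes
directly. Starting from this, we derive their uniform boundedness and
their semi-circle value distribution from general theorems of Weil,
Deligne and Laumon.
\end{abstract}

\maketitle

\section{Introduction}

How large can an eigenfunction of a classically chaotic quantum system
be, and how are its values distributed? One of the few systems for which
there are precise answers is the quantized cat map of Hannay and Berry
\cite{HB}. It attaches to a hyperbolic matrix
$A=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in SL(2,\Z)$ and an
integer $N\geq1$ a unitary operator $\UN(A)$ on $\HN=L^2(\Z/N\Z)$.
Kurlberg and Rudnick \cite{KR1} found a commutative group of symmetries
of $\UN(A)$, the {\em Hecke operators}, whose joint eigenfunctions are
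called {\em Hecke eigenfunctions}. The definitions are recalled in
Section~\ref{sec:background}.

In \cite{KR2} they proved a power saving for the supremum of these
functions for all $N$, and finer results when $N$ is a split prime. The
main purpose of this note is to give a simpler proof of the bound for
all $N$. We then treat the split primes, so that all three theorems of
\cite{KR2} are covered. No result of that paper is used.

\subsection{Suprema for arbitrary $N$}
We normalize eigenfunctions by
$\|\psi\|_2^2=\frac1N\sum_Q|\psi(Q)|^2=1$, so that trivially
$\supnorm\psi\leq N^{1/2}$. Theorem~1 of \cite{KR2} says that, for
fixed $A$, Hecke eigenfunctions satisfy
$\supnorm\psi\ll_\epsilon N^{3/8+\epsilon}$. Let $\tau(N)$ be the number
of divisors of $N$, and note that $c\neq0$ because $A$ is hyperbolic.

\begin{thm}\label{thm:sup}
For every $N\geq1$, every normalized Hecke eigenfunction $\psi\in\HN$
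satisfies
$$
\supnorm{\psi}\leq |4c|^{1/4}\,\tau(N)^{3/2}\,N^{1/4}\;.
$$
In particular, for fixed $A$ we have
$\supnorm\psi\ll_\epsilon N^{1/4+\epsilon}$ for all $\epsilon>0$.
\end{thm}

The exponent cannot be lowered: Olofsson \cite{O1} showed that if $N$ is
an odd square, then some normalized Hecke eigenfunction has supremum at
least $N^{1/4}$.

\subsection{Split primes}
An odd prime $N$ is {\em split} if $A$ has two distinct eigenvalues in
$\Z/N\Z$. The joint eigenspaces of the Hecke operators can then be
labelled by the Dirichlet characters modulo $N$. The trivial character
labels a plane. Every other character $\chi$ labels a line, in which we
choose a unit vector $\psi_\chi$.

\begin{thm}\label{thm:bounded}
Let $N$ be a split prime not dividing $c$.
\begin{enumerate}
\item The plane is spanned by two functions of constant amplitude $1$,
with inner product $N^{-1/2}$. It has an orthonormal basis
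$\psi_\infty,\psi_0$ with $|\psi_\infty|=1$ and
$|\psi_0|=1+O(N^{-1/2})$.
\item If $\chi$ is nontrivial, then
$\supnorm{\psi_\chi}\leq 2/\sqrt{1-1/N}$.
\end{enumerate}
\end{thm}

This is Theorem~2 of \cite{KR2}, with two corrections to the statement
in its arXiv version. The bound in (2) is the one proved there, but is
misprinted in the statement. Part (1) is stated there with an
orthonormal basis of exactly constant amplitude, and we will see that no
such basis exists for $N\geq5$.

Let $\mu_{sc}$ be the semi-circle measure
$\frac4\pi\sqrt{1-u^2}\,du$ on $[0,1]$. The next statement is Theorem~3
of \cite{KR2}.

\begin{thm}\label{thm:dist}
Fix $r\geq1$ and intervals $I_1,\dots,I_r\subset[0,1]$. As $N\to\infty$
through split primes,
$$
\frac1N\#\{x\bmod N:\tfrac12|\psi_{\chi_j}(x)|\in I_j
\text{ for all }j\}\to\prod_{j=1}^r\mu_{sc}(I_j)\;,
$$
uniformly in the choice of distinct nontrivial characters
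$\chi_1,\dots,\chi_r$.
\end{thm}

\subsection{Comparison with earlier work}
The proof of the exponent $3/8$ in \cite{KR2} writes $|\psi(Q)|^2$ as
the expectation of a localized observable and estimates an eighth moment
over a Hecke basis. It relies on the fourth moment bound for matrix
elements in \cite{KR1}, and with it on counting the solutions of
$\beta_1-\beta_2+\beta_3-\beta_4\equiv0$ in norm-one elements of a
quadratic order. None of these steps is needed here.

Later improvements apply to restricted sets of $N$; see the summary in
\cite{KK}. Kurlberg \cite{Ku}, and independently Gurevich and Hadani
\cite{GH}, proved uniform boundedness at inert primes, and \cite{Ku}
deduces $\supnorm\psi\ll_\epsilon N^\epsilon$ for square-free $N$.
Olofsson \cite{O1,O2} evaluated the eigenfunctions at prime powers and
obtained $O(N^{1/4})$, with no $\epsilon$, for $N$ outside an
exceptional set. For unrestricted $N$ we know of no earlier improvement
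on $3/8$.

The closest predecessor of our argument is \cite{Ku}. There a point mass
is averaged over the Hecke operators, which are parametrized by the
Cayley transform, and the resulting exponential sum is estimated by
Weil's theorem. We use the same average and the same parametrization.
The average is the analogue of the pre-trace inequality used by Iwaniec
and Sarnak \cite{IS} for Maass forms. Bounds for the entries of the
propagator like our Lemma~\ref{lem:entry} appear in \cite{O1} and
\cite{KK}, where they are read off from explicit formulas. Our
observation is that the sharp exponent requires {\em no cancellation} in
the average. After taking absolute values, what is left is the greatest
common divisor of $N$ with a product of two linear polynomials, and this
can be summed for all $N$ at once.

For split primes the gain is more modest. We obtain the eigenfunctions
(compare \cite{DEGI,KR2}) without the Bruhat decomposition or formulas
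for the Weil representation, but Theorem~\ref{thm:bounded} still rests
on Weil's bound. In \cite{KR2}, Theorem~\ref{thm:dist} is deduced from a
theorem of Katz \cite{Ka3}. Section~\ref{sec:dist} proves the case of
that theorem which is needed. It follows Katz's method, is not
elementary, and we claim no novelty for it.

\section{Background}\label{sec:background}

We use the quantization of \cite{KR1}, and write $e(z)=e^{2\pi iz}$.

\subsection{States and observables}
The inner product on $\HN$ is
$\langle\phi,\psi\rangle=\frac1N\sum_{Q\bmod N}\phi(Q)\overline{\psi(Q)}$.
For a row vector $n=(n_1,n_2)\in\Z^2$, the unitary operator $\TN(n)$ is
given by
\begin{equation}\label{eq:T}
(\TN(n)\psi)(x)=e\Big(\frac{n_1n_2+2n_2x}{2N}\Big)\psi(x+n_1)\;.
\end{equation}
It depends only on $n$ modulo $2N$.

\subsection{Dynamics}
Put $\kappa=4$ for even $N$ and $\kappa=2$ for odd $N$, and let
$\Gamma(4,2N)$ be the group of $B\in SL(2,\Z/2N\Z)$ with
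$B\equiv I\bmod\kappa$. The quantization is a unitary representation
$\UN$ of $\Gamma(4,2N)$ on $\HN$ which satisfies Egorov's identity
\begin{equation}\label{eq:egorov}
\UN(B)^{-1}\TN(n)\UN(B)=\TN(nB)\;.
\end{equation}
We need nothing else about it. As in \cite{KR2}, we assume that
$A\equiv I\bmod\kappa$. In particular $\tr A$ is even.

\subsection{Hecke eigenfunctions}
A {\em Hecke matrix} is a matrix $xI+yA$ modulo $2N$, of determinant $1$,
with $x\equiv1$ and $y\equiv0\bmod\kappa$. These matrices form a
commutative subgroup of $\Gamma(4,2N)$. They are the images of the
norm-one elements $x+y\alpha$ used in \cite{KR1,KR2}, where $\alpha$ is
an eigenvalue of $A$. A Hecke eigenfunction is an eigenfunction of
$\UN(B)$ for every Hecke matrix $B$.

\section{Proof of Theorem~\ref{thm:sup}}

\subsection{Averaging a point mass}
Fix $Q\in\Z/N\Z$. Let $\delta\in\HN$ be the unit vector which equals
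$\sqrt N$ at $Q$ and vanishes elsewhere, so that
$\psi(Q)=\sqrt N\langle\psi,\delta\rangle$. Write $\gamma(B)$ for the
lower left entry of a matrix $B$.

\begin{lem}\label{lem:entry}
For all $B\in\Gamma(4,2N)$ we have
$$
|\langle\UN(B)\delta,\delta\rangle|^2\leq\frac{\gcd(\gamma(B),N)}N\;.
$$
\end{lem}
\begin{proof}
Since $\delta$ is an eigenvector of $\TN(0,1)$, \eqref{eq:egorov} shows
that $\phi=\UN(B)^{-1}\delta$ is an eigenvector of $\TN((0,1)B)$. By
\eqref{eq:T}, $|\phi(x+\gamma(B))|=|\phi(x)|$ for all $x$. So $|\phi|$
takes the value $|\phi(Q)|$ at least $N/\gcd(\gamma(B),N)$ times. As
$\|\phi\|_2=1$, this forces $|\phi(Q)|^2\leq\gcd(\gamma(B),N)$. Finally
$|\langle\UN(B)\delta,\delta\rangle|^2
=|\langle\delta,\phi\rangle|^2=|\phi(Q)|^2/N$.
\end{proof}

\begin{lem}\label{lem:average}
Let $\psi$ be a normalized Hecke eigenfunction, and let $(B_u)_{u\in S}$
be a nonempty finite family of Hecke matrices. Then
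$$
|\psi(Q)|^2\leq\frac{\sqrt N}{|S|^2}\sum_{u,v\in S}
\gcd(\gamma(B_uB_v^{-1}),N)^{1/2}\;.
$$
\end{lem}
\begin{proof}
Write $\UN(B_u)\psi=\lambda_u\psi$, with $|\lambda_u|=1$. By unitarity,
each of the vectors $\overline{\lambda_u}\,\UN(B_u)\delta$ has inner
product $\langle\psi,\delta\rangle$ with $\psi$. Summing over $u$ and
applying Cauchy--Schwarz gives
$$
|S|^2\,\frac{|\psi(Q)|^2}N\leq
\Big\|\sum_{u\in S}\overline{\lambda_u}\,\UN(B_u)\delta\Big\|_2^2
\leq\sum_{u,v\in S}|\langle\UN(B_uB_v^{-1})\delta,\delta\rangle|\;.
$$
Now apply Lemma~\ref{lem:entry}.
\end{proof}

\subsection{A counting problem}

\begin{lem}\label{lem:count}
There is a family of Hecke matrices $(B_u)_{u\in S}$, with
$|S|\geq N/\tau(N)^2$, such that for every $v\in S$
$$
\sum_{u\in S}\gcd(\gamma(B_uB_v^{-1}),N)^{1/2}\leq|4c|^{1/2}N\tau(N)\;.
$$
\end{lem}
\begin{proof}
Put $W=2A-(\tr A)I$ and $D=(\tr A)^2-4$, so that $\tr W=0$, $W^2=DI$ and
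$\gamma(W)=2c$. Let $S$ be the set of integers $0\leq u<N$ for which
$1-Du^2$ is prime to $2N$. This polynomial has no root modulo $2$, and
at most two modulo any odd prime. Hence
$$
|S|\geq N\prod_{p\mid N,\ p>2}\Big(1-\frac2p\Big)
\geq N\prod_{p\mid N}\frac13\geq\frac N{\tau(N)^2}\;.
$$
For $u\in S$ define, modulo $2N$,
$$
B_u=(I+uW)(I-uW)^{-1}=\frac{(I+uW)^2}{1-Du^2}
=I+2W\,\frac{u(I+uW)}{1-Du^2}\;.
$$
This is a Hecke matrix, because $\det(I\pm uW)=1-Du^2$ and
$2W\in4\Z[A]$. Its inverse is obtained by changing the sign of $u$.
Therefore $B_uB_v^{-1}$ is a unit of $\Z/2N\Z$ times the square of
$$
(I+uW)(I-vW)=(1-Duv)I+(u-v)W\;,
$$
and $\gamma(B_uB_v^{-1})$ is a unit times $4c(u-v)(1-Duv)$. It follows
that
\begin{equation}\label{eq:factor}
\gcd(\gamma(B_uB_v^{-1}),N)\leq|4c|\gcd(u-v,N)\gcd(1-Duv,N)\;.
\end{equation}

As polynomials in $u$, both $u-v$ and $1-Duv$ have the form
$L(u)=mu+n$ with $\gcd(m,n)=1$. Such a polynomial has at most one root
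modulo any $k$, so
$$
\sum_{u=0}^{N-1}\gcd(L(u),N)\leq\sum_{k\mid N}k\cdot\frac Nk=N\tau(N)\;.
$$
Take square roots in \eqref{eq:factor}, sum over $u$, and apply
Cauchy--Schwarz.
\end{proof}

\subsection{Conclusion of the proof}
Lemmas~\ref{lem:average} and~\ref{lem:count} give
$$
|\psi(Q)|^2\leq\frac{\sqrt N}{|S|}\,|4c|^{1/2}N\tau(N)
\leq|4c|^{1/2}\tau(N)^3\sqrt N\;.
$$
The second assertion of the theorem follows from
$\tau(N)\ll_\epsilon N^\epsilon$. \qed

\medskip
Some dependence on $A$ is unavoidable, here as in \cite{KR2}. If $2N$
divides $c$, then \eqref{eq:egorov} shows that the point mass at $0$ is
a Hecke eigenfunction, and its supremum is $\sqrt N$.

\section{Uniform boundedness at split primes}\label{sec:split}

\subsection{Construction of the eigenfunctions}
Let $N=p$ be a split prime with $p\nmid c$, and put $e_p(x)=e(x/p)$.
Fractions inside $e_p$ are computed in $\F_p$. For $n\in\F_p^2$ let
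$T(n)$ be $T_p$ evaluated at a lift of $n$ with even coordinates. Then
$$
(T(n)\psi)(x)=e_p(n_1n_2/2+n_2x)\,\psi(x+n_1),\qquad
T(n)U_p(B)=U_p(B)T(nB)\;.
$$
Since $p\nmid c$, the row vector $(0,1)$ is not an eigenvector of $A$
modulo $p$. So we may take eigenvectors $(1,s)$ and $(1,s')$, with
$s\neq s'$. There is one Hecke matrix $B_\lambda$ for each
$\lambda\in\F_p^*$, and it multiplies these vectors by $\lambda$ and
$\lambda^{-1}$ respectively.

The function $\phi(x)=e_p(-sx^2/2)$ is fixed by $T(k,ks)$ for every $k$.
It spans the fixed space of $T(1,s)$, since a fixed function is
determined by its value at $0$. By Egorov's identity $U_p(B_\lambda)\phi$
lies in this space, so $U_p(B_\lambda)\phi=\xi_\lambda\phi$ for a scalar
$\xi_\lambda$. Put $R=(s'-s)/2\neq0$ and $f_y=T(y,ys')\phi$ for
$y\in\F_p$. Explicitly,
$$
f_y(x)=\phi(x)\,e_p(Ry^2+2Rxy)\;,
$$
so the $f_y$ form an orthonormal basis. Egorov's identity again gives
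$$
U_p(B_\lambda)f_y=\xi_\lambda f_{\lambda y}\;.
$$
The joint eigenspaces are therefore the lines spanned by
$$
\psi_\chi=\frac1{\sqrt{p-1}}\sum_{y\neq0}\chi(y)f_y
\qquad(\chi\text{ nontrivial})\;,
$$
together with the plane with orthonormal basis $\psi_\infty=f_0$ and
$\psi_0=(p-1)^{-1/2}\sum_{y\neq0}f_y$.

\subsection{Reduction to exponential sums}
For nontrivial $\chi$ we have
\begin{equation}\label{eq:H}
|\psi_\chi(x)|=\frac{|H_\chi(2Rx)|}{\sqrt{p-1}},\qquad
H_\chi(t)=\sum_{y\neq0}\chi(y)e_p(Ry^2+ty)\;.
\end{equation}
Weil's bound \cite{We} states that $|H_\chi(t)|\leq2\sqrt p$, and this
is part (2) of Theorem~\ref{thm:bounded}.

For part (1) put $h=p^{-1/2}\sum_{y\in\F_p}f_y$. Completing the square
gives $h(x)=\eta\,e_p(-Rx^2)f_0(x)$, where $\eta$ is a normalized Gauss
sum and $|\eta|=1$. Thus $|h|=|f_0|=1$, while
$\langle h,f_0\rangle=p^{-1/2}$ and
$\psi_0=(\sqrt p\,h-f_0)/\sqrt{p-1}$. \qed

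\medskip
If $p\geq5$, then $h/f_0$ takes at least three values on the unit
circle, so $|zf_0+wh|$ is constant only if $zw=0$. This is why no
orthonormal basis of the plane has exactly constant amplitude.

\section{Value distribution at split primes}\label{sec:dist}

We keep the notation of Section~\ref{sec:split}. Let
$X_n(\theta)=\sin((n+1)\theta)/\sin\theta$, $n\geq0$, be the irreducible
characters of $SU(2)$.

\begin{prop}[Katz \cite{Ka3}]\label{prop:weyl}
Let $p\geq7$, and let $\chi_1,\dots,\chi_r$ be distinct nontrivial
characters. There are angles $\theta_j(t)\in[0,\pi]$ with
$|H_{\chi_j}(t)|=2\sqrt p\,|\cos\theta_j(t)|$ such that, whenever
$n_1,\dots,n_r$ are not all zero,
$$
\Big|\sum_{t\in\F_p}\prod_{j=1}^rX_{n_j}(\theta_j(t))\Big|
\leq\sqrt p\,\prod_{j=1}^r(n_j+1)\;.
$$
\end{prop}

Fix a prime $\ell\neq p$ and identify $\overline{\Q}_\ell$ with $\C$. For
a finite extension $k$ of $\F_p$, let $e_k$ be $e_p$ composed with the
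trace, and let $\chi_k$ be $\chi$ composed with the norm. We use four
general facts.

\begin{itemize}
\item[(a)] {\em Fourier transform} (\cite{La}, \cite[Chapter 7]{Ka2}).
Let $\mathcal L$ be a rank one lisse sheaf on $\mathbf G_m/\F_p$, pure of
weight $0$, with nontrivial tame ramification at $0$ and Swan conductor
$m\geq2$ at $\infty$. Its Fourier transform is lisse of rank $m$ on
$\mathbf A^1$, geometrically irreducible and pure of weight $1$. The
slopes of the transform at $\infty$ are $0$ and $m/(m-1)$, and its trace
at $t\in k$ is $-\sum_{y\in k^*}\tr(\Frob_y|\mathcal L)\,e_k(ty)$. The
transform determines $\mathcal L$ up to geometric isomorphism.

\item[(b)] {\em Deligne's theorem} (\cite{De}, \cite[Chapter 3]{Ka1}).
If $\mathcal V$ is lisse on $\mathbf A^1/\F_p$, pure of weight $0$, and
geometrically irreducible and nontrivial, then
$$
\Big|\sum_{t\in\F_p}\tr(\Frob_t|\mathcal V)\Big|\leq
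(\operatorname{Swan}_\infty\mathcal V-\operatorname{rank}\mathcal V)
\sqrt p\;.
$$

\item[(c)] The geometric fundamental group of $\mathbf A^1$ has no
nontrivial finite quotient of order prime to $p$, by the Hurwitz formula.

\item[(d)] {\em Goursat--Kolchin--Ribet} \cite[1.8.2]{Ka2}. Suppose that
a proper algebraic subgroup of $SL_2^r$ maps onto each factor. Then two
of its $r$ projections are isomorphic representations up to twisting by
a character.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
Apply (a), with $m=2$, to the sheaf with trace function
$\chi_k(y)e_k(Ry^2)$. We get a sheaf $\mathcal F_\chi$ of rank two whose
trace at $t\in k$ is $-H_k(t)$, where $H_k$ is the sum in \eqref{eq:H}
taken over $k$. Distinct characters give geometrically distinct sheaves.

Let $k'$ be the quadratic extension of $k$. The determinant of $\Frob_t$
is $\frac12(H_k(t)^2+H_{k'}(t))$. Group the terms according to the
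polynomial $Y^2-\sigma Y+\nu$ whose roots are the two summation
variables in $k$, or the variable in $k'$ and its conjugate. Each
polynomial occurs twice, so
$$
\det\Frob_t=\sum_{\sigma\in k,\ \nu\in k^*}
\chi_k(\nu)\,e_k\big(R(\sigma^2-2\nu)+t\sigma\big)
=g_k\,e_k\Big(-\frac{t^2}{4R}\Big)\;,
$$
with $g_k$ independent of $t$. Taking $t=0$ shows that
$g_k=g^{[k:\F_p]}$, where $|g|=p$. Choose a square root of $g$, and twist
$\mathcal F_\chi$ by the rank one sheaf with trace function
$(\sqrt g)^{-[k:\F_p]}e_k(t^2/8R)$. The result $\mathcal G_\chi$ has
weight $0$, slopes at most $2$, and trivial determinant by Chebotarev's
theorem. Geometrically the twist does not depend on $\chi$, so the
$\mathcal G_\chi$ are still geometrically distinct. Define $\theta_j(t)$
by letting $e^{\pm i\theta_j(t)}$ be the eigenvalues of $\Frob_t$ on
$\mathcal G_{\chi_j}$.

Let $G\subset SL_2^r$ be the geometric monodromy group of
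$\bigoplus_j\mathcal G_{\chi_j}$. A proper irreducible algebraic subgroup
of $SL_2$ either has a closed subgroup of index two, or is finite of
order $24$, $48$ or $120$. As $p\geq7$, (c) excludes both possibilities,
and so $G$ maps onto each factor. If two projections differed by a
character, then its square would be trivial, by comparing determinants.
The character itself would then be trivial by (c), contradicting the
distinctness of the $\mathcal G_{\chi_j}$. Hence $G=SL_2^r$ by (d).

It follows that
$\mathcal V=\bigotimes_j\operatorname{Sym}^{n_j}\mathcal G_{\chi_j}$ is
geometrically irreducible and nontrivial. Its rank is $\prod_j(n_j+1)$,
and its slopes are at most $2$, so its Swan conductor is at most twice
its rank. Now apply (b).
\end{proof}

By Proposition~\ref{prop:weyl} and Weyl's criterion, the vectors
$(\theta_j(t))_{j\leq r}$ become equidistributed as $p\to\infty$,
uniformly in the characters, for the product of the measures
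$\frac2\pi\sin^2\theta\,d\theta$. The image of this measure under
$\theta\mapsto|\cos\theta|$ is $\mu_{sc}$. By \eqref{eq:H},
$$
\tfrac12|\psi_{\chi_j}(x)|=\sqrt{\frac p{p-1}}\;|\cos\theta_j(2Rx)|\;.
$$
The first factor tends to $1$ and $\mu_{sc}$ has no atoms, so
Theorem~\ref{thm:dist} follows. \qed

\begin{thebibliography}{DEGI}

\bibitem[DEGI]{DEGI}
M. Degli Esposti, S. Graffi and S. Isola, {\em Classical limit of the
quantized hyperbolic toral automorphisms}, Comm. Math. Phys. {\bf 167}
(1995), 471--507.

\bibitem[De]{De}
P. Deligne, {\em La conjecture de Weil. II}, Publ. Math. IH\'ES {\bf 52}
(1980), 137--252.

\bibitem[GH]{GH}
S. Gurevich and R. Hadani, {\em Heisenberg realizations, eigenfunctions
and proof of the Kurlberg--Rudnick supremum conjecture}, preprint.

\bibitem[HB]{HB}
J.H. Hannay and M.V. Berry, {\em Quantization of linear maps on a torus
-- Fresnel diffraction by a periodic grating}, Physica D {\bf 1} (1980),
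267--290.

\bibitem[IS]{IS}
H. Iwaniec and P. Sarnak, {\em $L^\infty$ norms of eigenfunctions of
arithmetic surfaces}, Ann. of Math. (2) {\bf 141} (1995), 301--320.

\bibitem[Ka1]{Ka1}
N.M. Katz, {\em Gauss sums, Kloosterman sums, and monodromy groups},
Ann. of Math. Studies {\bf 116}, Princeton University Press, 1988.

\bibitem[Ka2]{Ka2}
N.M. Katz, {\em Exponential sums and differential equations}, Ann. of
Math. Studies {\bf 124}, Princeton University Press, 1990.

\bibitem[Ka3]{Ka3}
N.M. Katz, {\em Sato--Tate equidistribution of Kurlberg--Rudnick sums},
Internat. Math. Res. Notices 2001, no. 14, 711--728.

\bibitem[KK]{KK}
E. Kim and R. Koirala, {\em Bounds on eigenfunctions of quantum cat
maps}, arXiv:2302.08608.

\bibitem[Ku]{Ku}
P. Kurlberg, {\em Bounds on supremum norms for Hecke eigenfunctions of
quantized cat maps}, Ann. Henri Poincar\'e {\bf 8} (2007), 75--89.

\bibitem[KR1]{KR1}
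P. Kurlberg and Z. Rudnick, {\em Hecke theory and equidistribution for
the quantization of linear maps of the torus}, Duke Math. J. {\bf 103}
(2000), 47--77.

\bibitem[KR2]{KR2}
P. Kurlberg and Z. Rudnick, {\em Value distribution for eigenfunctions
of desymmetrized quantum maps}, Internat. Math. Res. Notices 2001,
no. 18, 985--1002; arXiv:math-ph/0101008.

\bibitem[La]{La}
G. Laumon, {\em Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES {\bf 65}
(1987), 131--210.

\bibitem[O1]{O1}
R. Olofsson, {\em Large supremum norms and small Shannon entropy for
Hecke eigenfunctions of quantized cat maps}, Comm. Math. Phys. {\bf 286}
(2009), 1051--1072.

\bibitem[O2]{O2}
R. Olofsson, {\em Hecke eigenfunctions of quantized cat maps modulo prime
powers}, Ann. Henri Poincar\'e {\bf 10} (2009), 1111--1139.

\bibitem[We]{We}
A. Weil, {\em On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A.
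{\bf 34} (1948), 204--207.

\end{thebibliography}
\end{document}
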